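\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\TO}{\tilde{O}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\GR}[2]{\textsc{Grid Range}~$(#1,#2)$}

\title{Tight Bounds for Multidimensional Range Updates and Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \textsc{Grid Range} problem, $n$ operations act on a large $d$-dimensional integer array. A query asks for the sum or the maximum of a box. An update adds a constant to a box, assigns a constant to it, or takes the minimum or maximum with a constant. Choosing the query and a set of updates gives thirty problems, whose study was begun by Lau and Ritossa (ITCS 2021).

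Assuming the Combinatorial $k$-Clique Conjecture, we determine the optimal exponent of combinatorial algorithms for twenty-six of these problems in two dimensions. It is always one of $1$, $3/2$, $5/3$, $7/4$ and $2$. For the fifteen problems with maximum queries, we determine it in every dimension.

Our algorithms are deterministic and online. In two dimensions, we support minimum, assignment and maximum updates together with maximum queries in $\TO(n^{3/2})$ time, improving on $\TO(n^{7/4})$. We support any one of these updates with sum queries in $\TO(n^{5/3})$ time, improving on $\TO(n^{7/4})$ online and $n^{22/13+o(1)}$ offline. On the negative side, additions and assignments with maximum queries need $n^{2-o(1)}$ time combinatorially. For the four problems left unresolved, we raise the exponent of the lower bound from $3/2$ to $11/6$.
\end{abstract}

\section{Introduction}

Most data structures for orthogonal range searching change one point at a time. It is often more natural to change every record in a range at once, as when filling or capping a rectangular part of a table. Lau and Ritossa~\cite{LR} introduced a class of problems that models such updates.

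\begin{definition}
Fix a dimension $d$, a query $q\in\{+,\max\}$ and a nonempty set $U\subseteq\{+,\min,\set,\max\}$. In \GR{q}{U}, every point of $[s]^d$ holds an integer, initially $0$, and $n$ operations arrive online.
\begin{itemize}
\item An \emph{update} gives a box, a symbol $\ast\in U$ and an integer $c$. It replaces each value $v$ in the box by $\ast_c(v)$, where $+_c(v)=v+c$, $\min_c(v)=\min(v,c)$, $\set_c(v)=c$ and $\max_c(v)=\max(v,c)$.
\item A \emph{query} gives a box and asks for the sum (if $q=+$) or the maximum (if $q=\max$) of its values.
\end{itemize}
\end{definition}

The side length $s$ may be any polynomial in $n$, and we measure the total time as a function of $n$.

\subsection{Motivation}

When $d=1$, all thirty problems take $\TO(n)$ time, by lazy propagation or by the amortised technique of Ji~\cite{Ji}. This gives $\TO(n^d)$ time in $d$ dimensions~\cite{LR}. Already for $d=2$ the problems behave differently from one another, and Lau and Ritossa posed three questions about that case. Is $(\max,\{+,\set\})$ truly subquadratic? Is $(+,\max)$? Does any problem have an exponent strictly between $3/2$ and $2$? Our aim is the more complete statement behind these questions: the exponent of each problem.

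\subsection{Prior work}

The problems $(+,+)$ and $(\max,\max)$ take $\TO(n)$ time in any fixed dimension~\cite{IKR,LR}. Building on the partition of Overmars and Yap~\cite{OY}, Lau and Ritossa solved $(\max,+)$, $(\max,\min)$ and $(\max,\set)$ in $\TO(n^{(d+1)/2})$ time. In two dimensions they obtained the exponents $7/4$ for $(\max,\{\min,\set,\max\})$, $1.954$ for $(+,\set)$ and $1.989$ for $(+,\{+,\set\})$.

The closest work to ours is by di Gravina and Di Gregorio~\cite{GG}, who answered the second question. They solve $(+,\max)$, $(+,\min)$ and $(+,\set)$ online in $\TO(n^{7/4})$ time, and offline in $n^{22/13+o(1)}$ time using $\omega\le 9/4$. They solve $(+,\{+,\set\})$ offline in $\TO(n^{7/4})$ time, or in $O(n^{1.721})$ time under an assumption on rectangular matrix multiplication. They also give $\TO(n^{(d+1)/2})$ bounds for several static problems, in which all updates precede all queries. They leave the first question open.

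For lower bounds, Lau and Ritossa showed that the twenty-eight problems other than $(+,+)$ and $(\max,\max)$ need $n^{3/2-o(1)}$ time online under the OMv Conjecture~\cite{HKNS}. They obtained higher bounds only for $(\max,\{+,\min\})$, $(+,\{+,\max\})$ and their relatives, from the Orthogonal Vectors and 3SUM Conjectures. The 3SUM Conjecture has since been refuted, as has the APSP Conjecture, which they also use~\cite{AV}. Reductions from cliques to box problems go back to Chan~\cite{Chan}, and Jin and Xu~\cite{JX} used cliques to prove tight bounds for other dynamic problems.

\subsection{Our contribution}

\begin{theorem}\label{thm:main}
Each problem in Table~\ref{tab} has a deterministic, online, combinatorial algorithm running in $\TO(n^{\beta})$ time, where $\beta$ is its upper exponent. Unless the Combinatorial $k$-Clique Conjecture fails, it has no combinatorial algorithm running in $O(n^{\alpha-\epsilon})$ time for any $\epsilon>0$, even offline, where $\alpha$ is its lower exponent.
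\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\caption{Exponents of all thirty problems. Maximum queries are in any fixed dimension $d\ge2$, and sum queries are in dimension $2$. Previous upper bounds are online and from~\cite{LR} unless marked. The main new bounds are in bold.}\label{tab}
\medskip
\begin{tabular}{|c|l|c|c|c|}
\hline
$q$ & $U$ & Previous upper & Lower & Upper\\\hline
$\max$ & $\{\max\}$ & $1$ & $1$ & $1$\\
$\max$ & $\{+\}$, $\{\min\}$, $\{\set\}$ & $(d+1)/2$ & $(d+1)/2$ & $(d+1)/2$\\
$\max$ & two or three of $\min,\set,\max$ & $(d+2)/2-1/(2d)$ & $(d+1)/2$ & $\boldsymbol{(d+1)/2}$\\
$\max$ & $\{+,\set\}$, $\{+,\max\}$, $\{+,\set,\max\}$ & $d$ & $\boldsymbol{(d+2)/2}$ & $\boldsymbol{(d+2)/2}$\\
$\max$ & contains $\{+,\min\}$ & $d$ & $d$ & $d$\\\hline
$+$ & $\{+\}$ & $1$ & $1$ & $1$\\
$+$ & $\{\min\}$, $\{\set\}$, $\{\max\}$ & $7/4$~\cite{GG} & $\boldsymbol{5/3}$ & $\boldsymbol{5/3}$\\
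$+$ & $\{+,\set\}$ & $1.989$; offline $7/4$~\cite{GG} & $\boldsymbol{7/4}$ & $\boldsymbol{7/4}$\\
$+$ & two or three of $\min,\set,\max$ & $2$ & $\boldsymbol{11/6}$ & $2$\\
$+$ & contains $\{+,\min\}$ or $\{+,\max\}$ & $2$ & $2$ & $2$\\\hline
\end{tabular}
\end{table}

The exponents agree in every row but one. For the four problems in that row we do not determine the complexity, and we do not know a truly subquadratic algorithm.

\paragraph{Lower bounds.}
Section~\ref{sec:lower} proves all the lower bounds. For combinatorial algorithms, they answer the first question above in the negative and, with our algorithms, the third in the affirmative. The main idea is that assignments let the position of a point select a moment in the past. Time can then run through a coordinate in the reverse order of its digits. The restriction to combinatorial algorithms matters, as the algebraic $O(n^{1.721})$ bound of~\cite{GG} indicates.

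\paragraph{Upper bounds.}
The upper bounds not already known are the following.

\begin{theorem}\label{thm:clamp}
\GR{\max}{\{\min,\set,\max\}} can be solved in $\TO(n^{(d+1)/2})$ time.
\end{theorem}

For $d=2$ this matches the OMv bound of~\cite{LR}, which applies to all online algorithms, combinatorial or not.

\begin{theorem}\label{thm:fivethirds}
In two dimensions, \GR{+}{\max}, $(+,\min)$ and $(+,\set)$ can be solved in $\TO(n^{5/3})$ time.
\end{theorem}

\begin{theorem}\label{thm:sevenfourths}
In two dimensions, \GR{+}{\{+,\set\}} can be solved in $\TO(n^{7/4})$ time.
\end{theorem}

\begin{theorem}\label{thm:addmax}
\GR{\max}{\{+,\set,\max\}} can be solved in $\TO(n^{(d+2)/2})$ time.
\end{theorem}

Section~\ref{sec:partition} sets up the partition shared by all four algorithms and proves Theorem~\ref{thm:addmax}. Section~\ref{sec:clamp} proves Theorem~\ref{thm:clamp}, and Section~\ref{sec:sum} proves the other two.

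\section{Preliminaries}

\paragraph{Model of computation.}
We use the Word RAM. The side length $s$ and all constants are bounded by a known polynomial in $n$, and $s$ is a power of two. We may assume that $n$ is known, by doubling a guess and replaying the history. The notation $\TO$ hides factors polylogarithmic in $n$. Dictionaries are balanced search trees.

\paragraph{Segment trees.}
The \emph{dyadic} intervals are those obtained from $[s]=\{1,\dots,s\}$ by repeated halving. They form the segment tree, and any two are nested or disjoint. Each interval $I$ is the disjoint union of the set $\base(I)$ of its $O(\log s)$ maximal dyadic subintervals. We store only the nodes that have been touched.

\paragraph{Ancillary problems and variants.}
An operation is a \emph{pile} for a box if it spans that box in all dimensions except at most one. An instance on a box with dyadic sides is \textsc{Trellised} if every operation is a pile for the box. Unlike~\cite{LR}, we require this of queries too. In two dimensions, piles are ranges of whole rows or of whole columns.

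\paragraph{Simulations.}
We use the following observations, which appear in~\cite{LR}. Here $W$ is a sufficiently large polynomial in $n$.
\begin{enumerate}
\item For sum queries, negating all constants exchanges $\min$ and $\max$ updates.
\item We have $\set_c=\min_c\circ\max_c$, and $\set_c=\max_c\circ\,{+_{-W}}$ on all values that arise.
\item One instance of $(+,\set)$ reduces to two of $(+,\max)$. Replace $\set_c$ at time $t$ by $\max_{tW+c}$ in the first and $\max_{tW}$ in the second, and subtract the answers.
\end{enumerate}

\paragraph{Hardness conjecture.}
We use one conjecture, in the form stated in~\cite{JX}.

\begin{conjecture}[Combinatorial $k$-Clique Conjecture]
For every fixed $k\ge3$ and $\epsilon>0$, no combinatorial algorithm detects a $k$-clique in an $N$-vertex graph in $O(N^{k-\epsilon})$ time.
\end{conjecture}

As usual, ``combinatorial'' is an informal term that excludes methods like fast matrix multiplication. The reductions themselves are elementary and unconditional.

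\section{Conditional lower bounds}\label{sec:lower}

Fix a loopless graph on $[N]$. Let $\chi(\cdots)$ be $1$ if all the vertices listed are pairwise adjacent, and $0$ otherwise. Arguments may be tuples of vertices, and $\chi$ is $0$ if an argument is $N+1$.

Grid coordinates will be tuples of vertices in lexicographic order. The coordinates with a given prefix then form an interval, which we call a \emph{block}. This encoding, and the use of one tuple in two opposite orders, are inspired by the prefix covering designs of K\"unnemann~\cite{Kun} and Gorbachev and K\"unnemann~\cite{GK}. Operations are confined to the part of the grid in use.

Each lemma below reduces $K$-clique detection to $O(N^r)$ operations that are fixed in advance, using $O(N^r)$ further time. An $O(n^{K/r-\epsilon})$ time algorithm would then refute the conjecture. Together with the simulations above, the lemmas give every nontrivial lower bound in Table~\ref{tab}.

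\subsection{Maximum queries}

\begin{lemma}\label{lem:reverse}
For fixed $d\ge2$ and $k\ge1$, detecting a $(d+2)k$-clique reduces to $O(N^{2k+1})$ operations of \GR{\max}{\{+,\set\}}.
\end{lemma}

\begin{proof}
A point is described by $a_1,\dots,a_d,x,y\in[N]^k$. Its first coordinate is $(a_1,x)$, its second is $(a_2,y)$, and its $i$th is $a_i$ for $i\ge3$. Write $x_{\le j}=(x_1,\dots,x_j)$ and $x_{\ge j}=(x_j,\dots,x_k)$.

For each $y$, let $\mathcal P(y)$ consist of the following boxes, each restricting just one dimension:
\begin{itemize}
\item for each $j\in[k]$, the blocks $(a_1,x_{\le j})$ of dimension $1$ with $\chi(a_1,x_{\le j},y_{\ge j})=0$;
\item for each $i\in[d]$, the blocks $a_i$ of dimension $i$ with $\chi(a_i,y)=0$.
\end{itemize}
Define $\mathcal P'(x)$ in the same way, exchanging the roles of $(a_1,x)$ and $(a_2,y)$.

Let $y$ run through $[N]^k$ in the lexicographic order of its reversal. Then $y_{\ge j}$ changes at most $N^{k-j+1}$ times, and each change affects at most $N^{k+j}$ boxes of the first kind with index $j$. Boxes of the second kind change $O(N^{2k})$ times in all. So $\mathcal P(y)$ undergoes $O(N^{2k+1})$ insertions and deletions, and likewise for $\mathcal P'(x)$.

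The reduction has three phases.
\begin{enumerate}
\item Run through $y$ in this order. Add $1$ to a box when it enters $\mathcal P(y)$, and subtract $1$ when it leaves. At step $y$, for every $a_2$, set to $0$ the points with second coordinate $(a_2,y)$. At the end, subtract $1$ from the boxes still present.
\item For all $i<i'$ and all $a_i,a_{i'}$ with $\chi(a_i,a_{i'})=0$, subtract $1$ from the box of points with these two prefixes.
\item Run through $x$ in the same order. Subtract $1$ from a box when it enters $\mathcal P'(x)$, and add $1$ when it leaves. At step $x$, for every $a_1$, query the points with first coordinate $(a_1,x)$.
\end{enumerate}
Each point is assigned exactly once, at the step of its own $y$. After the first phase, its value is therefore minus the number of boxes of $\mathcal P(y)$ containing it. It is queried at the step of its own $x$. Hence some query returns $0$ if and only if some point satisfies
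\[
\chi(a_1,x_{\le j},y_{\ge j})=\chi(a_2,y_{\le j},x_{\ge j})=\chi(a_i,x)=\chi(a_i,y)=\chi(a_i,a_{i'})=1
\]
for all $j$ and all $i\ne i'$. The first condition makes $x_h$ adjacent to $y_j$ when $h\le j$, and the second does so when $h\ge j$. Thus the conditions say exactly that $(a_1,\dots,a_d,x,y)$ is a clique.
\end{proof}

As $k$ grows, the exponent $(d+2)k/(2k+1)$ tends to $(d+2)/2$. The next lemma adapts reductions from~\cite{Chan,JX,LR}, so that the whole table rests on one conjecture.

\begin{lemma}
Fix $d\ge 2$ and $k\ge2$.
\begin{enumerate}
\item Detecting a $(d+1)$-clique reduces to $O(N^2)$ operations of each of $(\max,+)$, $(\max,\set)$ and $(\max,\min)$.
\item Detecting a $dk$-clique reduces to $O(N^{k+1})$ operations of each of $(\max,\{+,\min\})$ and $(+,\{+,\min\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{slice} is a box obtained by fixing one coordinate.

(1) For additions, use points $(v_1,\dots,v_d)$. Subtract $1$ from each box that fixes $v_i,v_j$ with $i<j$ and $\chi(v_i,v_j)=0$. For each vertex $w$, subtract $1$ from the slices with $\chi(v_i,w)=0$, query the grid, and undo these last subtractions. The answer is $0$ exactly when $w$ is in a $(d+1)$-clique.

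For assignments, let the $i$th coordinate be $(v_i,w_i)$. For $w=1,\dots,N$, assign $-w$ to all slices with $w_i=w$. Each point now has value $-\max_i w_i$. Assign $-N-1$ to the boxes with $\chi(v_i,v_j)=0$ for $i<j$, and to the slices with $\chi(v_i,w_i)=0$. Then for $w=1,\dots,N$, query the grid and assign $-N-1$ to all slices with $w_i=w$. The answer in round $w$ is $-w$ exactly when a point with all $w_i=w$ has survived, that is, when $w$ is in a $(d+1)$-clique. No assignment raises a value, so $\min$ updates do the same job.

(2) Use points $(a_1,\dots,a_d)$ with $a_i\in[N]^k$. For each $i\ne j$ and each vertex $w$, add $1$ to the slices in which $a_i$ contains $w$, and add $1$ to those with $\chi(a_j,w)=0$. Apply $\min_1$ everywhere and undo the additions. Points that received both additions become $-1$, and the others are unchanged. At the end all values are $0$ or $-1$, and the zeros are the cliques. One query of either kind detects a zero.
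\end{proof}

\subsection{Sum queries}

Here $d=2$. We query a block of rows before and after changing some columns, and read a count from the difference. This device, and the telescoping additions of Lemma~\ref{lem:lb74}, are also used in~\cite{GG} to encode sparse matrix products in \textsc{Trellised} instances.

\begin{lemma}\label{lem:lb53}
Detecting a $5$-clique reduces to $O(N^3)$ operations of \GR{+}{\set}.
\end{lemma}

\begin{proof}
The rows are $(a,u)$ with $a\in[N]^2$, and the columns are $(v,u,w)$. For $u=1,\dots,N$, first set to $0$ all columns whose middle entry is $u$. Then set each row $(a,u)$ to $\chi(a,u)-\chi(a,u+1)$. In column $(v,u,w)$, row $(a,u')$ keeps its assigned value if $u'\ge u$ and is $0$ otherwise. So the row block $a$ sums to $\chi(a,u)$ in this column.

Whenever $\chi(a,v)=0$, set to $0$ the product of row block $a$ and column block $v$. Now for each $w$, query every row block $a$, set to $0$ the columns $(v,u,w)$ with $\chi(v,u,w)=1$, and repeat the queries. The sum of block $a$ drops by
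\[
\sum_{u,v}\chi(a,u)\,\chi(a,v)\,\chi(v,u,w).
\]
There is a $5$-clique if and only if this is positive for some $a,w$ with $\chi(a,w)=1$.
\end{proof}

\begin{lemma}\label{lem:lb74}
Detecting a $7$-clique reduces to $O(N^4)$ operations of \GR{+}{\{+,\set\}}.
\end{lemma}

\begin{proof}
The rows are $(a,u,w)$ and the columns are $(a',v,u)$, with $a,a'\in[N]^2$. For $w=1,\dots,N$, set to $0$ all rows ending in $w$, and then add $\chi(a',v,w)-\chi(a',v,w+1)$ to each column block $(a',v)$. Row $(a,u,w)$ now holds $\chi(a',v,w)$ throughout column block $(a',v)$. Set to $0$ the rows with $\chi(a,u,w)=0$, and the products of blocks $a,a'$ with $\chi(a,a')=0$.

For each pair $(u,v)$, query the row blocks $(a,u)$ for all $a$, set to $0$ the columns $(a',v,u)$ with $\chi(a',v,u)=1$, and repeat the queries. The sum of block $(a,u)$ drops by
\[
\sum_{a',w}\chi(a,a')\,\chi(a,u,w)\,\chi(a',v,w)\,\chi(a',v,u).
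\]
There is a $7$-clique if and only if this is positive for some $a,u,v$ with $\chi(a,u,v)=1$.
\end{proof}

\begin{lemma}\label{lem:lb116}
Detecting an $11$-clique reduces to $O(N^6)$ operations of \GR{+}{\{\set,\max\}}.
\end{lemma}

\begin{proof}
The rows are $(a,u,p,r)$ and the columns are $(a',v,r,p)$, with $a,a'\in[N]^3$. Let $H=N^3$. Go through the pairs $(p,r)$ in lexicographic order. For each, set the columns ending in $r,p$ to $H$, and then set the rows ending in $p,r$ to $0$. A point is now $0$ exactly when the pair of its row is at least the pair of its column.

We perform the whole construction a second time, setting the rows before the columns in each of these steps. This turns ``at least'' into ``greater than''. Subtracting the counts of the second run from those of the first leaves only points whose row and column have the same pair.

Set to $H$ the rows with $\chi(a,u,p,r)=0$, the columns with $\chi(a',v,r,p)=0$, and the products of blocks $a,a'$ with $\chi(a,a')=0$. Call the points that are still $0$ \emph{low}.

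Number the triples $(w,v,u)$ lexicographically by $t=1,\dots,H$, and process them in order. Before the first triple with a given $w$, apply $\max_{wN^2}$ to the row blocks $(a,u,p)$ with $\chi(a,u,p,w)=0$ and to the column blocks $(a',v,r)$ with $\chi(a',v,r,w)=0$. Call the points in these blocks \emph{masked} for $w$. In step $t=(w,v,u)$, do the following.
\begin{enumerate}
\item Query the row blocks $(a,u)$ for all $a$.
\item Apply $\max_t$ to the column blocks $(a',v)$ with $\chi(a',v,w,u)=1$.
\item Repeat the queries, and then apply $\max_t$ to the whole grid.
\end{enumerate}
We have $(w-1)N^2<t\le wN^2$. So when step $t$ begins, the low points not masked for $w$ have value $t-1$, and all other points have value at least $t$. The rise in the sum of block $(a,u)$, in the first run minus the second, is therefore
\[
\sum_{a',p,r}\chi(a,a')\,\chi(a,u,p,r)\,\chi(a',v,r,p)\,\chi(a,u,p,w)\,\chi(a',v,r,w)\,\chi(a',v,w,u).
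\]
These factors and $\chi(a,u,v,w)$ together test every pair of vertices in $(a,a',u,v,w,p,r)$. So there is an $11$-clique if and only if the sum is positive for some $a,u,v,w$ with $\chi(a,u,v,w)=1$. The initial assignments, the masks and the steps each use $O(N^6)$ operations.
\end{proof}

\section{Solving \textsc{Grid Range} problems with a dynamic partition}\label{sec:partition}

We use the partition of Overmars and Yap~\cite{OY}, which was made online in~\cite{LR}. We need it with a free parameter, so we give a short version based on dyadic intervals.

\subsection{Dynamic structure}

Fix $1\le b\le\sqrt n$. An operation \emph{cuts} a dyadic interval $I$ in dimension $j$ if the $j$th side of its box meets $I$ without containing it. In each dimension, an operation cuts at most two dyadic intervals of each length. If it cuts $I$, it cuts every dyadic interval containing $I$.

Call $I$ \emph{heavy} in dimension $j$ once more than $b$ operations have cut it there. Only $\TO(n/b)$ intervals ever become heavy. The maximal intervals that are not heavy are the \emph{slabs} of dimension $j$. They partition $[s]$, and $\TO(n/b)$ slabs exist over the whole run.

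We maintain a tree whose nodes are boxes $I_1\times\dots\times I_d$ with dyadic sides, each with a \emph{phase} $j\in[d]$. The root is $[s]^d$, in phase $1$. A node in phase $j$ is \emph{overloaded} if $I_j$ is heavy, or if some operation so far cuts both $I_j$ and $I_i$ for some $i<j$.
\begin{itemize}
\item An overloaded node has two children in phase $j$, obtained by halving $I_j$.
\item Any other node with $j<d$ has one child, the same box in phase $j+1$.
\item Any other node with $j=d$ is a leaf, called a \emph{cell}.
\end{itemize}
A maximal subtree in phase $d$ is a \emph{tube}. Its nodes share the sides $I_1,\dots,I_{d-1}$, and an operation is \emph{special} for the tube if it cuts one of these sides.

When an operation arrives, we update the tree from the top down before executing it. A node that becomes overloaded has its subtree discarded and rebuilt. Each new tube then replays all earlier updates.

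\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item Every operation that meets a cell is a pile for it, and at most $db$ of these fail to cover it.
\item Over its lifetime, a tube has $O(b)$ special operations and $\TO(n/b)$ nodes.
\item Only $\TO((n/b)^{d-1})$ tubes are ever created, and maintaining the tree takes $\TO(n(n/b)^{d-1})$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
The first $j$ sides of a cell are those of a node in phase $j$ that is not overloaded. So no side is heavy and no operation cuts two sides, which gives (1).

Consider a maximal subtree in phase $j$. While it exists, at most $(j-1)b$ operations cut one of its first $j-1$ sides. The $j$th side of each overloaded node is heavy or is cut by one of these operations. So the subtree has $\TO(n/b+b)=\TO(n/b)$ nodes over its lifetime, which gives (2). Each of its nodes starts at most one subtree in phase $j+1$, which gives the number of tubes.

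We keep a global counter for each interval that has been cut. A node in a phase below $d$ can afford to inspect every operation. In a tube, a new node inspects its counter and the $O(b)$ special operations. A new operation can overload only the $O(\log s)$ nodes of the tube whose last side it cuts.
\end{proof}

Call $(q,U)$ \emph{lazy} if two conditions hold. First, compositions of updates can be stored and composed in $O(1)$ space and time, and each equals a composition of $O(1)$ updates. Second, when such a map is applied to a whole box, the new $q$-value of the box can be computed in $O(1)$ time from the old one and the volume. The following problems are lazy:
\begin{itemize}
\item $(\max,\{\min,\max\})$, with maps $v\mapsto\min(a,\max(v,c))$;
\item $(\max,\{+,\max\})$, with maps $v\mapsto\max(v+a,c)$;
\item $(+,\{+,\set\})$, with maps $v\mapsto v+a$ and $v\mapsto c$.
\end{itemize}

\begin{theorem}\label{thm:lift}
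Suppose that $(q,U)$ is lazy, and that its \textsc{Trellised} instances with $m$ operations can be solved online in $\TO(m^{\gamma})$ time, where $\gamma\ge1$. Then \GR{q}{U} can be solved in $\TO(n^{(d+\gamma)/2})$ time.
\end{theorem}

\begin{proof}
Take $b=\lfloor\sqrt n\rfloor$ and send every operation to every tube. Each tube is a segment tree with lazy propagation, in which a node stores its $q$-value and a pending map. Each cell also holds a \textsc{Trellised} instance and a log of the updates given to that instance.

An operation that is not special visits $O(\log s)$ nodes of the tube, and a special one may visit all of them. This takes $\TO(n)$ time per tube. When an operation meets a cell without covering it, we first give the pending map of the cell to its instance as $O(1)$ updates. We then give it the operation, query the whole cell, and recompute the $q$-values above.

When a cell is split, each new cell replays the old log restricted to its own box, and inherits the pending map. A cell adds $O(b)$ entries to its log and descends from $O(\log s)$ earlier cells of the tube. So each instance receives $\TO(\sqrt n)$ operations. By Lemma~\ref{lem:tree} there are $\TO(n^{d/2})$ instances, and the bound follows.
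\end{proof}

\subsection{A first application}

\begin{proof}[Proof of Theorem~\ref{thm:addmax}]
It suffices to treat $U=\{+,\max\}$, and to solve \textsc{Trellised} instances in $\TO(m^2)$ time. Begin with $\max_0$ on the whole box. The value of a point is then the maximum, over the updates $\max_c$ covering it, of $c$ plus all later additions to the point.

For each $\max$ update, keep $d$ one-dimensional arrays that support range additions and range maxima. Each later addition is a pile, so it can be recorded in one of the $d$ arrays. Over the intersection of the update with a query, the best value is $c$ plus the sum of $d$ range maxima. Hence each operation takes $\TO(m)$ time.
\end{proof}

\section{Minimum and maximum updates with maximum queries}\label{sec:clamp}

By Theorem~\ref{thm:lift}, the following statement implies Theorem~\ref{thm:clamp}. The static case was solved in~\cite{LR}, and we borrow the signed labels used there. The new difficulty is to maintain them as updates and queries alternate.

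\begin{theorem}\label{thm:trellisclamp}
\textsc{Trellised} \GR{\max}{\{\min,\max\}} can be solved online in $\TO(m)$ time.
\end{theorem}

\subsection{Reducing to one dimension}

Begin with $\max_0$ and $\min_0$ on the whole box. Assign each update to a dimension outside which it spans the box, and split it into $O(\log s)$ updates on dyadic intervals. Give these distinct positive times, in order.

A \emph{threshold} is an integer $z\in[-W,W]$, where $W$ exceeds all constants in absolute value. We answer a query by binary search, testing whether its box contains a value of at least $z$. Call $\max_c$ \emph{effective} at $z$ if $c\ge z$, and call $\min_c$ effective if $c<z$. A point has value at least $z$ exactly when the last effective update covering it is a $\max$ update.

Label an update at time $t$ by $t$ if it is a $\max$ update, and by $-t$ otherwise. Let $\ell_j(x,z)$ be the label of the last effective update of dimension $j$ that covers coordinate $x$, or $0$ if there is none. The point $(x_1,\dots,x_d)$ has value at least $z$ exactly when
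\[
\max_j\ell_j(x_j,z)+\min_j\ell_j(x_j,z)>0.
\]
The left side is non-decreasing in each label. It therefore suffices to find, for each $j$ separately, the largest $\ell_j(x,z)$ over an interval of coordinates $x$.

Fix one dimension. Store each update at its own node of the segment tree, and never push it down. For a node $v$, define these functions of $z$, each being $0$ when there is no such update.
\begin{itemize}
\item $M_v(z)$ and $O_v(z)$ are the times of the last effective $\min$ and $\max$ update stored at $v$.
\item $N_v(z)$ is the minimum, over $x\in v$, of the time of the last effective $\min$ update in the subtree of $v$ that covers $x$.
\item $P_v(z)$ is the time of the last effective $\max$ update in the subtree of $v$ that \emph{survives in $v$}. This means that it covers some coordinate that no later effective $\min$ update in the subtree covers.
\end{itemize}
A search tree at $v$ evaluates $M_v$ and $O_v$. If only the updates in the subtree of $v$ are counted, the largest label in $v$ is $P_v(z)$ when this is positive, and $-N_v(z)$ otherwise.

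Let $\lambda$ be the label of the last effective update stored strictly above $v$, or $0$. Taking it into account replaces each label $\ell$ by whichever of $\ell$ and $\lambda$ has the larger absolute value. This map is non-decreasing in $\ell$, so it commutes with the maximum. Thus a query takes $\TO(1)$ time once we can evaluate $N_v$ and $P_v$. An update changes these functions only on the path from its node to the root.

\subsection{Maintaining $N_v$}

If $v$ has children $l$ and $r$, put $G_v=\min(N_l,N_r)$. At a leaf, put $G_v=0$. Then $N_v=\max(M_v,G_v)$. These functions are non-decreasing in $z$, and they only grow as updates arrive.

A \emph{step} of such a function $F$ is a maximal interval on which it is constant. If $z$ is the right end of a step, we call $(F(z),z)$ a \emph{corner}. A corner remains a corner until $F(z)$ grows, and then it never returns. A single update may create many corners, but the total is small.

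\begin{lemma}\label{lem:corners}
If the subtree of $v$ receives $\mu$ $\min$ updates, then $N_v$ and $G_v$ each have $\TO(\mu+1)$ distinct corners over the whole run.
\end{lemma}

\begin{proof}
It suffices to treat $N_v$, since $G_v$ is what $N_v$ would be without the updates stored at $v$. Renumber the $\min$ updates $1,\dots,\mu$. Let update $i$ have interval $I_i$ and constant $c_i$. At most $2(\mu+1)$ corners have $z=W$ or are present at the end.

Consider any other corner $(\tau,z)$, and let $t$ be the update that destroys it. Just before $t$, choose a coordinate $x$ attaining the minimum $N_v(z)=\tau$. Then:
\begin{itemize}
\item either $\tau=0$, or $x\in I_\tau$ and $c_\tau<z$;
\item every update $i$ with $\tau<i<t$ and $x\in I_i$ has $c_i\ge z$;
\item one of these updates, say $u$, has $c_u=z$, because $N_v(z+1)>\tau$;
\item $x\in I_t$ and $c_t<z$, because update $t$ raises $N_v(z)$.
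\end{itemize}
In a segment tree over the times $0,\dots,\mu$, let $\Theta$ be the lowest node containing $\tau$ and $t$. Let $h$ be the last time in its left child, so $\tau\le h<t$. Intervals that contain $x$ are nested, which leaves four cases.
\begin{enumerate}
\item Suppose $u\le h$, and $\tau=0$ or $I_u\subseteq I_\tau$. Then $\tau$ is the last $i<u$ with $I_i\supseteq I_u$ and $c_i<c_u$, or $0$ if there is none. So $u$ determines the corner.
\item Suppose $u\le h$ and $I_\tau\subsetneq I_u$. Then $z=\min\{c_i:\tau<i\le h,\ I_i\supseteq I_\tau\}$. So $\Theta$ and $\tau$ determine the corner.
\item Suppose $u>h$ and $I_u\subseteq I_t$. Then $t$ is the first $i>u$ with $I_i\supseteq I_u$ and $c_i<c_u$. So $u$ determines $(z,t)$.
\item Suppose $u>h$ and $I_t\subsetneq I_u$. Then $z=\min\{c_i:h<i<t,\ I_i\supseteq I_t\}$. So $\Theta$ and $t$ determine $(z,t)$.
\end{enumerate}
The pair $(z,t)$ determines the corner, since $\tau$ is the value of $N_v(z)$ just before $t$. Hence each $\Theta$ accounts for at most $4|\Theta|$ corners. Summing over $\Theta$ proves the lemma.
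\end{proof}

We store the steps of $N_v$ and $G_v$ explicitly in search trees. For one update, a \emph{change} of a function is a nonempty intersection of an old step and a new step with different values. Its right end belongs to a corner that has just been destroyed or created. By Lemma~\ref{lem:corners}, all functions together undergo $\TO(m)$ changes. We list them from the bottom up, as follows.

Suppose that $N_l$ changes from $\tau$ to $\tau'$ on an interval $A$. Within $A$, the function $G_v$ changes exactly where $N_r(z)>\tau$. This is a suffix of $A$, found by one search. There the new $G_v$ follows the steps of $N_r$ until they reach $\tau'$, and equals $\tau'$ afterwards. So the time spent is $\TO(1)$ per change of $N_l$ and per change of $G_v$. Changes of $N_r$ are symmetric.

For each change of $G_v$, starting at $z_1$ and with new value $\tau'$, we raise $N_v$ to at least $\tau'$ on all $z\ge z_1$. A new update $\min_c$ stored at $v$ likewise raises $N_v$ to the current time on all $z>c$. Each such action overwrites a run of consecutive steps by one step, so it takes $\TO(1)$ amortised time. The overwritten pieces yield the changes of $N_v$. The total time is $\TO(m)$.

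\subsection{Maintaining $P_v$}

Put $C_v=\max(O_v,P_l,P_r)$, omitting the last two terms at a leaf. We claim that
\[
P_v(z)=\begin{cases}C_v(z)&\text{if }C_v(z)>N_v(z),\\0&\text{otherwise.}\end{cases}
\]
Indeed, an effective $\max$ update stored at $v$ at time $t$ survives exactly when $t>N_v(z)$. One stored below $v$ survives in $v$ exactly when it survives in its child and $t>M_v(z)$. Surviving in the child implies $t>G_v(z)$, so the last condition is again equivalent to $t>N_v(z)$.

Now $C_v$ is non-increasing in $z$ and $N_v$ is non-decreasing. Let $z_v$ be the largest threshold with $C_v(z)>N_v(z)$, or $-\infty$ if there is none. Then $P_v$ equals $C_v$ up to $z_v$, and is $0$ beyond it.

The function $P_v$ can fall and rise repeatedly, so we do not store its steps. A multiset $S$ of pairs \emph{represents} the function $z\mapsto\max\{t:(t,c)\in S,\ c\ge z\}$, where the empty maximum is $0$. A search tree on $S$ evaluates this function in $\TO(1)$ time. We maintain a multiset $S_v$ representing $P_v$.

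Let $D_v$ consist of $S_l$, $S_r$ and a pair $(t,c)$ for each update $\max_c$ stored at $v$ at time $t$. It represents $C_v$. The multiset $S_v$ consists of some of the pairs of $D_v$ and at most one \emph{extra} pair. After an update, we process the nodes on its path from the bottom up, once $N_v$ is up to date.
\begin{enumerate}
\item Apply all insertions into and deletions from $D_v$ to $S_v$ as well, and delete the old extra pair.
\item Find $z_v$ by binary search, and remove from $S_v$ every pair with $c>z_v$.
\item If $z_v$ is finite, insert the extra pair $(C_v(z_v),z_v)$.
\end{enumerate}

The function represented by $S_v$ is $0$ beyond $z_v$, and is at most $C_v$ elsewhere. Let $z\le z_v$, and let $(t,c)\in D_v$ attain $C_v(z)$. If $c\ge z_v$, then the extra pair also attains it. If $c<z_v$, then $t=C_v(c)>N_v(c)$. A pair removed in step 2 satisfies $t\le C_v(c)\le N_v(c)$ at that moment, and $N_v$ only grows. So $(t,c)$ was never removed and is still in $S_v$. Thus $S_v$ represents $P_v$.

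Each update creates $O(\log s)$ pairs. Each pair enters and leaves the multisets of each ancestor at most once. The total time is $\TO(m)$, which completes the proof of Theorem~\ref{thm:trellisclamp}.

\section{Sum queries in two dimensions}\label{sec:sum}

\subsection{\textsc{Grid Range} $(+,\max)$ in $\TO(n^{5/3})$ time}

The algorithm of~\cite{GG} describes a cell by a row histogram and a column histogram, and we do the same. Its bottleneck is answering queries that meet a cell without covering it. We never ask a cell such a query. Instead we use much narrower slabs, and handle the boundary of a query one whole slab at a time.

A \emph{histogram} records how many entries of an array have each value. A \emph{move} transfers some of this count from one value to another.

\begin{lemma}\label{lem:hist}
A one-dimensional array $C$, initially zero, can be maintained under $m$ range $\max$ updates in $\TO(m)$ total time so that the following hold. The changes to its histogram are reported as $\TO(m)$ moves. Given an interval $J$ and an integer $z$, the sum $\sum_{y\in J}\max(z,C(y))$ can be found in $\TO(1)$ time.
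\end{lemma}

\begin{proof}
Store each update at the nodes of its base. The \emph{tag} of a node is the maximum of $0$ and the constants stored there. Node $v$ keeps the histogram $H_v$ of its entries, counting only updates in its subtree. We store $H_v$ in a search tree with subtree counts and sums.

Raising the tag of $v$ to $c$ moves every value of $H_v$ below $c$ to $c$. A move from $a$ to $c$ at a child induces a move from $\max(a,g)$ to $\max(c,g)$ at a parent with tag $g$, which is void if $c\le g$. So each move induces $O(\log s)$ others, and $c$ is the only value that can newly appear in any histogram. Each move made directly at $v$ removes a value from $H_v$. These moves are paid for by the $\TO(1)$ appearances per update.

To answer a query, take each $v\in\base(J)$, and let $z'$ be the maximum of $z$ and the tags above $v$. One search in $H_v$ gives the sum of $\max(z',\cdot)$ over $v$.
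\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fivethirds}]
By the simulations, it suffices to treat $(+,\max)$. Use the partition of Section~\ref{sec:partition} with $b=\lfloor n^{1/3}\rfloor$. Each side of a query is a union of whole slabs and at most two parts of slabs. So the query is the disjoint union of at most four \emph{fringes}, each lying within one row slab or one column slab, and a \emph{core}, whose sides are unions of whole slabs.

\emph{Fringes.} We describe row slabs, and treat column slabs symmetrically. Each row slab keeps an array $C$ over the columns, as in Lemma~\ref{lem:hist}, which receives all updates that span the slab. It also keeps a list of the at most $b$ updates that cut the slab. A new slab replays the history. This takes $\TO(n)$ time for each of the $\TO(n/b)$ slabs.

The listed updates divide a fringe into $O(b^2)$ rectangles $I\times J$. On each, the maximum $z$ of $0$ and the listed constants covering it is fixed. We find all these values in $\TO(b^2)$ time by sweeping each of the $O(b)$ bands of rows. The rectangle contributes $|I|\sum_{y\in J}\max(z,C(y))$. So all fringes take $\TO(n^2/b+nb^2)$ time.

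\emph{Cores.} When $d=2$, the tubes correspond to the row slabs, and each cell lies within a column slab. So a core is a union of $O(\log s)$ nodes in each tube that it meets. It remains to maintain the sums of the nodes of a tube in $\TO(n)$ total time.

Within a cell, the values are $\max(R(x),C(y))$. Here $R$ receives the row updates and $C$ the column updates, and both are maintained by Lemma~\ref{lem:hist}. After each move in one histogram, a search in the other updates the sum of the cell. The smallest value of the cell is $\nu=\max(\min R,\min C)$. Its multiplicity is $|\{x:R(x)\le\nu\}|\cdot|\{y:C(y)\le\nu\}|$. The second smallest distinct value is the least value above $\nu$ in either histogram, or $\infty$. So a cell maintains these four quantities in $\TO(1)$ amortised time per update given to it.

Every node of the tube stores the same four quantities, and we apply the technique of Ji~\cite{Ji}. Suppose that $\max_c$ covers a node. If $c$ is below its second smallest value, then only its minimum can change. We adjust the stored quantities in $O(1)$ time and defer the update to the children. Otherwise we recurse into the children or, at a cell, give the update to $C$. A deferred update reaches the arrays of a cell just before they are next used.

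Each recursion reduces the number of distinct values in its node. Take the sum of these numbers over all nodes as a potential. An update increases the number by at most one, and only at a node that it meets without covering. There are $O(\log s)$ such nodes if the update is not special, and $\TO(n/b)$ for each of the $O(b)$ special updates. This amounts to $\TO(n)$ in all.

Finally, a cell keeps a list of the at most $2b$ updates that met it without covering it. These updates and its minimum determine its values. So when it is split, each new node is built in $\TO(b)$ time and has $O(b)$ distinct values. Over $\TO(n/b)$ nodes, this adds $\TO(n)$ time and potential.

Thus each of the $\TO(n/b)$ tubes takes $\TO(n)$ time. The total is $\TO(n^2/b+nb^2)=\TO(n^{5/3})$.
\end{proof}

\subsection{\textsc{Grid Range} $(+,\{+,\set\})$ in $\TO(n^{7/4})$ time}

Both~\cite{LR} and~\cite{GG} relate this problem to products of three sparse matrices. To work online, we arrange that the middle matrix never changes. We then separate high and low degrees, as in dynamic subgraph counting~\cite{HHH}.

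\begin{lemma}\label{lem:three}
Let $E$ and $B$ be matrices with fixed supports of total size $S$, where the entries of $B$ are also fixed. Let $g$ be a vector with $O(S)$ entries. After $\TO(S^{3/2})$ preprocessing, we can change an entry of $E$ or $g$, or report an entry of $EBg$, in $\TO(\sqrt S)$ time.
\end{lemma}

\begin{proof}
Call a row of $E$, or a row or column of $B$, \emph{long} if its support has more than $\sqrt S$ entries. At most $\sqrt S$ of each kind are long. Write $B=B_1+B_2+B_3$, where $B_1$ holds the entries in long columns and $B_2$ holds the other entries in long rows. We maintain $EB_1$, $B_2g$ and $B_3g$. For the long rows of $E$ only, we also maintain $EB_3$ and $EB_3g$.

Changing an entry of $E$ affects at most $\sqrt S$ entries of each of $EB_1$ and $EB_3$. It affects one entry of $EB_3g$, which we correct using $B_3g$. Changing an entry of $g$ affects at most $\sqrt S$ entries of each of $B_2g$ and $B_3g$. It affects at most $\sqrt S$ stored entries of $EB_3g$, which we correct using $EB_3$.

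For a query $u$, we obtain $(EB_1g)(u)$ by summing over the long columns of $B$, and $(EB_2g)(u)$ by summing over its long rows. The entry $(EB_3g)(u)$ is stored if row $u$ of $E$ is long. Otherwise we sum over the support of that row. To initialise, start from $E=0$ and $g=0$, and insert their entries one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sevenfourths}]
By Theorem~\ref{thm:lift}, it suffices to solve \textsc{Trellised} instances in $\TO(m^{3/2})$ time. Replace $\set_c$ by $\set_0$, which we call a \emph{clear}, followed by $+_c$. Regard an operation on the whole box as a row operation.

Following Bentley and Saxe~\cite{BS}, divide the past operations into $O(\log m)$ \emph{batches}, according to the binary expansion of their number. A batch of length $\mu$ is in use during $\mu$ further operations. Let $V$ be the result of applying one batch to the zero array. This batch contributes $V(x,y)$ to the current value of $(x,y)$ if neither row $x$ nor column $y$ has been cleared since it ended, and contributes $0$ otherwise.

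We handle each batch in $\TO(\mu^{3/2})$ time, which sums to $\TO(m^{3/2})$. By linearity and symmetry, we may consider only its column additions, along with all its clears.

The endpoints of the batch divide each axis into $O(\mu)$ \emph{atoms}. Build segment trees over the row atoms, over the column atoms, and over the times in the batch. For a row or column atom $x$, let $T(x)$ be the base of the interval of times in the batch that follow its last clear in the batch. For a column atom $y$, put
\[
T'(y)=\{(\theta,v):\theta\in T(y),\ v\text{ is a node containing }y\}.
\]
For time nodes $\eta,\theta$ and a column node $v$, let $B(\eta,(\theta,v))$ be the total constant of the column additions that occur at a time in $\eta\cap\theta$ and have $v$ in the base of their range. Each addition contributes to $\TO(1)$ entries of $B$. An addition counts at $(x,y)$ exactly when it covers $y$ and follows the last clears of both $x$ and $y$. Hence
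\[
V(x,y)=\sum_{\eta\in T(x)}\ \sum_{f\in T'(y)}B(\eta,f).
\]

Let $w(x)$ be the number of rows or columns of atom $x$ that have not been cleared since the batch ended. We keep the cleared coordinates as disjoint intervals in a search tree that also stores their total lengths. The $O(\mu)$ later clears then produce $O(\mu)$ newly cleared intervals. Each of these empties some atoms for good, and reduces at most two others. So the weights change $O(\mu)$ times in all.

For a row node $u$, define
\[
E(u,\eta)=\sum_{x\in u:\ \eta\in T(x)}w(x),\qquad g(f)=\sum_{y:\ f\in T'(y)}w(y).
\]
Then $(EBg)(u)$ is the contribution of the batch to the rows in $u$. We also give $E$ one fixed row for each row atom $x$, namely the indicator vector of $T(x)$. The corresponding entry of $EBg$ is the contribution to a single uncleared row of $x$.

A query on a range of rows consists of $O(\log\mu)$ nodes and at most two parts of atoms, so it needs $\TO(1)$ entries of $EBg$. Queries on ranges of columns use a second copy, with $B$ transposed and the roles of $T$ and $T'$ exchanged. All supports have size $\TO(\mu)$, and a change of weight alters $\TO(1)$ entries of $E$ and $g$. Lemma~\ref{lem:three} now gives $\TO(\mu^{3/2})$ time for the batch.
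\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Open Problems}

In two dimensions, the only gap left in Table~\ref{tab} concerns sum queries with at least two of $\min$, $\set$ and $\max$. Lemma~\ref{lem:lb116} shows that these are conditionally harder than any one of the three updates alone, and harder than $(+,\{+,\set\})$.

\begin{openproblem}
Can two-dimensional \GR{+}{\{\min,\set,\max\}} be solved in $\TO(n^{11/6})$ time, or at least in truly subquadratic time?
\end{openproblem}

We have classified sum queries only for $d=2$. For $(+,\max)$ in higher dimensions, the best upper bound we know is $\TO(n^{d/2+3/4})$~\cite{GG}, which Theorem~\ref{thm:fivethirds} shows is not optimal when $d=2$.

\begin{openproblem}
What are the exponents of the problems with sum queries when $d\ge3$?
\end{openproblem}

Finally, our lower bounds do not exclude algebraic improvements of the kind recently found for APSP~\cite{AV}.

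\begin{openproblem}
In two dimensions, can algebraic methods solve $(\max,\{+,\set\})$ in truly subquadratic time, or $(+,\max)$ in $O(n^{5/3-\epsilon})$ time?
\end{openproblem}

\end{document}
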